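\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{tm}{Theorem}[section]
\newtheorem*{tm*}{Theorem}
\newtheorem{lem}[tm]{Lemma}
\newtheorem{cor}[tm]{Corollary}
\newtheorem{fact}[tm]{Fact}
\newtheorem{clm}{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[tm]{Definition}
\newtheorem{rem}[tm]{Remark}

\newcommand{\om}{\omega}
\newcommand{\sub}{\subseteq}
\newcommand{\es}{\mathbb{E}}
\newcommand{\her}{\mathcal{H}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\OR}{\mathrm{OR}}
\newcommand{\Ult}{\mathrm{Ult}}
\newcommand{\Hull}{\mathrm{Hull}}
\newcommand{\crit}{\mathrm{cr}}
\newcommand{\lh}{\mathrm{lh}}
\newcommand{\rg}{\mathrm{rg}}
\newcommand{\cof}{\mathrm{cof}}
\newcommand{\ot}{\mathrm{ot}}
\newcommand{\Coll}{\mathrm{Col}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\pins}{\triangleleft}
\newcommand{\elem}{\preccurlyeq}
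\newcommand{\sats}{\models}
\newcommand{\rest}{\!\upharpoonright\!}

\begin{document}

\title{Stationary reflection at successor cardinals in mice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W$ be a short extender mouse satisfying $\ZFC$, and let $\kappa$ be an
uncountable cardinal of $W$. We show that in $W$, every stationary subset of
$\kappa^+\cap\cof(\om)$ reflects if and only if $\kappa$ is
$\Pi^1_1$-subcompact. In fact, if $\kappa$ is not $\Pi^1_1$-subcompact, then
every stationary subset of $\kappa^+$ has a nonreflecting stationary subset.
This solves the problem of characterizing stationary reflection at the successor
cardinals of extender models.

It follows that at the successor cardinals of $W$, reflection for single
stationary sets implies simultaneous reflection. We also determine the
cardinalities of the almost free, non-free abelian groups of $W$.
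\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Jensen \cite{jensen} proved that in $L$, a regular uncountable cardinal reflects
all of its stationary subsets exactly when it is weakly compact. Zeman
\cite{zglobal} extended this to the inaccessible cardinals of extender models.
At a successor cardinal $\kappa^+$ of $L$ there is nothing to characterize,
because $\Box_\kappa$ provides nonreflecting stationary sets. In extender models
the situation changes. Schimmerling and Zeman \cite{sz1,sz2} showed that there
$\Box_\kappa$ fails exactly when $\kappa$ is subcompact. If $\kappa$ is somewhat
larger, for instance quasicompact, then every stationary subset of
$\kappa^+\cap\cof({<\kappa})$ reflects.

Given a mouse $W$, this leaves two questions.
\begin{enumerate}
\item Which large cardinal property of $\kappa$ is equivalent, in $W$, to the
reflection of all stationary subsets of $\kappa^+\cap\cof(\om)$, or of
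$\kappa^+\cap\cof({<\kappa})$?
\item Can these sets reflect one at a time in $W$ without reflecting
simultaneously?
\end{enumerate}

The first question was studied by Schimmerling \cite{schim}; see also the
problem list \cite{aim}. The closest results known to us concern a stronger form
of reflection. Kypriotakis and Zeman \cite{kz} proved that in $W$, the principle
$\Box(\kappa^+)$ fails iff every \emph{pair} of stationary subsets of
$\kappa^+\cap\cof({<\kappa})$ has a common reflection point of cofinality
$<\kappa$. Neeman and Steel \cite{ns} connected the failure of $\Box(\kappa^+)$
in mice with a large cardinal property which they called
$\Pi^2_1$-subcompactness. We call it \emph{$\Pi^1_1$-subcompactness}, counting
quantifiers over $\her_{\kappa^+}$ as in \cite{hu}; the definition is recalled in
\ref{dfn:subcompact}. These results do not decide the case of a single set,
since in $\ZFC$ the principle $\Box(\lambda)$ is compatible with stationary
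reflection at $\lambda$ (see \cite{hlh}).

We answer both questions. The main work is in the following theorem.

\begin{tm*}[\ref{thm:main}]
Let $W$ be a mouse, and work in $W$. Let $\kappa$ be an uncountable cardinal which
is not $\Pi^1_1$-subcompact. Then every stationary subset of $\kappa^+$ has a
nonreflecting stationary subset.
\end{tm*}

A $\Pi^1_1$-subcompact cardinal gives simultaneous reflection in $\ZFC$. So we
obtain an exact analogue of Jensen's theorem for successor cardinals.

\begin{tm*}[part of \ref{thm:equiv}]
In a mouse, the following are equivalent for uncountable cardinals $\kappa$.
\begin{enumerate}[label=\textup{(}\alph*\textup{)}]
\item $\kappa$ is $\Pi^1_1$-subcompact.
\item Any family of fewer than $\kappa$ stationary subsets of
$\kappa^+\cap\cof({<\kappa})$ has a common reflection point of cofinality
$<\kappa$.
\item Every stationary subset of $\kappa^+\cap\cof(\om)$ reflects.
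\end{enumerate}
\end{tm*}

No smallness assumption is made beyond the shortness of the extenders. As in
\cite{sz2} and \cite{kz}, iterability is a hypothesis: we do not construct mice
with subcompact cardinals.

Let us describe the proof. The square sequences of \cite{sz2} allow one to
prevent reflection at those $\alpha<\kappa^+$ which do not index an extender. The
problem lies with ordinals $\alpha=\lh(E)$, where $E$ is on the sequence of $W$.
In Jensen's argument, a club in $\alpha$ is read off from a level of the model
above $\alpha$ in which $\alpha$ is still regular. Here $W$ has no such levels, as
$E$ itself collapses $\alpha$. But $\Ult(W,E)$ has many.

To make use of them we take an idea from Schlutzenberg's proof of extender
maximality \cite[\S3]{extmax}. Condensation is first order, so it holds in
$\Ult(W,E)$. Given a set lying above $\lh(E)$ in the ultrapower, one can
therefore put it into a small sound hull, and condense that hull \emph{inside
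the ultrapower}. The result lies below $\lh(E)$, where the ultrapower agrees with
$W$. In \cite{extmax} this yields a segment of the original mouse into which a
phalanx can be lifted. We use it to turn one witness in $\Ult(W,E)$ into club
many witnesses below $\lh(E)$, which can be recognized without reference to $E$.

We also have to show that the ultrapower contains a witness. For this we
consider the least counterexample to $\Pi^1_1$-subcompactness, and show that if
there were no witness then a restriction of it would lie in the range of the
ultrapower map. Least counterexamples are used in this way in \cite{sz1} and
\cite{ns}. Finally, the definition of our stationary set is modelled on Jensen's.

The hull construction is in \S\ref{sec:hulls}, and Theorem \ref{thm:main} is
proved in \S\ref{sec:nonref}. The equivalences, and applications to abelian
groups and to forcing over mice, are in \S\ref{sec:compact}.

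\subsection{Conventions and Notation}\label{ssec:ntn}

\textbf{General}: $\her_\theta$ is the collection of sets whose transitive
closure has size $<\theta$. We write $\cof(\nu)$ and $\cof({<\nu})$ for the
classes of limit ordinals of cofinality $\nu$ and of cofinality $<\nu$. Let
$S\sub\lambda$. Then $S$ \emph{reflects at} $\alpha<\lambda$ iff $\alpha$ has
uncountable cofinality and $S\cap\alpha$ is stationary in $\alpha$. If there is no
such $\alpha$ then $S$ is \emph{nonreflecting}. A \emph{club} in a limit ordinal is
a closed unbounded subset of it, whatever its cofinality.

\textbf{Premice}: We use Jensen indexing, as in \cite{zbook} and \cite{sz2}. So
extenders of superstrong type may occur on the sequence, unlike in
\cite{extmax}. By a \emph{mouse} we mean a premouse $W$, of set or class size,
which satisfies $\ZFC$ in the language with a predicate for its extender sequence
$\es$, and which is weakly iterable in the sense of \cite[Chapter 9]{zbook}.
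Iterability is needed only for Facts \ref{fact:cond} and \ref{fact:square}, for
the wellfoundedness of internal ultrapowers, and for the results quoted in
\S\ref{sec:compact}.

The initial segment of $W$ of height $\alpha$ is $W|\alpha$. Its top extender is
$E_\alpha$, its passive reduct is $W||\alpha$, and its universe is $J_\alpha$. We
write $N\pins W$ if $N$ is a proper initial segment of $W$. All such segments are
sound. If $\theta$ is an infinite cardinal of $W$ then $J_\theta=\her_\theta^W$.
The canonical wellorder of $W$ is $<_W$, and it end-extends the canonical
wellorder of each $N\pins W$.

\textbf{Extenders}: Suppose $E_\alpha\neq\emptyset$. Let $\mu=\crit(E_\alpha)$, let
$U=\Ult(W|\alpha,E_\alpha)$, and let $i$ be the ultrapower map. The indexing is
such that $i(\mu)$ is the largest cardinal of $W||\alpha$ and
$\alpha=(i(\mu)^+)^U$. Coherence says that $U|\alpha=W||\alpha$.

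\textbf{Fine structure}: Let $N$ be a passive premouse. Its ultimate projectum is
$\rho_\om^N$. For $X\sub N$, $\Hull^N(X)$ is the set of elements of $N$ which are
first order definable over $N$ from parameters in $X$. It is a fully elementary
substructure of $N$. The level following $N$ is $\J(N)$, the rudimentary closure
of $N\cup\{N\}$. We use two standard facts about it. The subsets of $N$ in $\J(N)$
are those definable over $N$ from parameters, and the satisfaction relation of
$N$ is definable over $\J(N)$.

\section{Hulls of ultrapowers}\label{sec:hulls}

Throughout this section and the next, we work in a mouse $W$ and fix an
uncountable cardinal $\kappa$. We associate with club many $\alpha<\kappa^+$ a
hierarchy of premice in which $\alpha$ is the successor of $\kappa$. We then show
that hulls take these hierarchies into one another.

\begin{dfn}\label{dfn:active}
Let $\Lambda$ be the club of all $\alpha\in(\kappa,\kappa^+)$ such that
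$W||\alpha\elem W||\kappa^+$. An ordinal $\alpha\in\Lambda$ is \emph{active} if
$E_\alpha\neq\emptyset$, and \emph{passive} otherwise. For active $\alpha$, let
\[ i_\alpha:W\to W_\alpha=\Ult(W,E_\alpha) \]
be the ultrapower map. For passive $\alpha$, and for $\alpha=\kappa^+$, let
$W_\alpha=W$.
\end{dfn}

\begin{rem}\label{rem:active}
Let $\alpha$ be active and $\mu=\crit(E_\alpha)$. The largest cardinal of
$W||\alpha$ is $\kappa$, so $\mu<\kappa$, and $E_\alpha$ measures all subsets of
$\mu$. Thus $W_\alpha$ is defined, and $i_\alpha$ is elementary. By weak
iterability $W_\alpha$ is wellfounded. We have the following.
\begin{enumerate}[label=(\alph*)]
\item\label{item:succ} $i_\alpha(\mu)=\kappa$, $\alpha=(\kappa^+)^{W_\alpha}$ and
$W_\alpha|\alpha=W||\alpha$. Hence
$i_\alpha(\her_{\mu^+})=(\her_{\kappa^+})^{W_\alpha}=J_\alpha$.
\item\label{item:below} $\kappa$ is inaccessible in $W_\alpha$, and
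$\her_\kappa^{W_\alpha}=J_\kappa=\her_\kappa^W$. So for each cardinal $\nu<\kappa$,
the models $W$ and $W_\alpha$ have the same $\her_{\nu^+}$ and the same subsets of
it.
\item\label{item:agree} $W_\alpha$ and $\Ult(W|\alpha,E_\alpha)$ agree below
$i_\alpha(\mu^{++})$, which is the successor of $\alpha$ in both. This is because
the functions representing that part of the ultrapower belong to $J_\kappa$.
\end{enumerate}
\end{rem}

\begin{dfn}\label{dfn:level}
Let $\alpha\in\Lambda\cup\{\kappa^+\}$. An \emph{$\alpha$-level} is a passive
$N\pins W_\alpha$ such that
\[ \alpha=(\kappa^+)^N=\rho_\om^N<\OR^N. \]
Let $N$ be an $\alpha$-level and $p\in N$. For $\gamma\in(\kappa,\alpha)$ let
\[ h^{N,p}(\gamma)=\alpha\cap\Hull^N(\gamma\cup\{p\}), \]
and let $D(N,p)$ be the set of $\beta\in(\kappa,\alpha)$ such that
$h^{N,p}(\beta)=\beta$. For $\beta\in D(N,p)$, with $p$ understood, let $N_\beta$ be
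the transitive collapse of $\Hull^N(\beta\cup\{p\})$, and let
$\sigma_\beta:N_\beta\to N$ invert the collapse.
\end{dfn}

\begin{rem}\label{rem:level}
Each nonzero $\xi<\alpha$ is a surjective image of $\kappa$ in $N$. So
$h^{N,p}(\gamma)$ is an ordinal in $[\gamma,\alpha]$, and if it is less than
$\alpha$ then it belongs to $D(N,p)$. Clearly $D(N,p)$ is closed in $\alpha$.

Let $\beta\in D(N,p)$ and $\sigma=\sigma_\beta$. Then $\crit(\sigma)=\beta$ and
$\sigma(\beta)=\alpha$. It follows that $N_\beta||\beta=W||\beta$, that $\sigma$
fixes $J_\beta$ pointwise, and that $\sigma(J_\beta)=J_\alpha$. So for any subsets
$X_0,\ldots,X_n$ of $J_\beta$ which belong to $N_\beta$, we have
$X_k=\sigma(X_k)\cap J_\beta$ and
\begin{equation}\label{eqn:elem}
(J_\beta,\in,X_0,\ldots,X_n)\elem(J_\alpha,\in,\sigma(X_0),\ldots,\sigma(X_n)).
\end{equation}
In particular $\beta\in\Lambda$. As $\sigma$ is fully elementary, $N_\beta$ is a
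sound passive premouse, and
$\beta=(\kappa^+)^{N_\beta}=\rho_\om^{N_\beta}<\OR^{N_\beta}$.
\end{rem}

We need the following case of the Condensation Lemma \cite[9.3.2]{zbook}. That
lemma has two further alternatives. In one, $N_\beta$ is a core of $N$. In the
other, it is an ultrapower of a segment projecting to $\kappa$. Neither can occur
here, as $\rho_\om^N=\kappa^+$ and $\rho_\om^{N_\beta}=\beta$.

\begin{fact}[Condensation]\label{fact:cond}
Let $N$ be a $\kappa^+$-level, $p\in N$ and $\beta\in D(N,p)$. If
$E_\beta=\emptyset$ then $N_\beta\pins W$. If $E_\beta\neq\emptyset$ then
$N_\beta\pins\Ult(W|\beta,E_\beta)$.
\end{fact}

The next lemma is our version of the step from \cite{extmax} described in the
introduction. Note that in part \ref{item:down}, the notion of a $\beta$-level
does not depend on $\alpha$.

\begin{lem}\label{lem:hull}
Suppose that $\alpha$ is active or $\alpha=\kappa^+$.
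\begin{enumerate}[label=\textup{(}\roman*\textup{)}]
\item\label{item:cofinal} Each element of $(\her_{\alpha^+})^{W_\alpha}$ belongs to
an $\alpha$-level.
\item\label{item:club} If $N$ is an $\alpha$-level and $p\in N$, then $D(N,p)$ is
club in $\alpha$.
\item\label{item:down} If moreover $\beta\in D(N,p)$, then $N_\beta$ is a
$\beta$-level.
\end{enumerate}
\end{lem}

\begin{proof}
Part \ref{item:cofinal}: The segments of $W_\alpha$ which project to $\alpha$ are
cofinal in $(\alpha^+)^{W_\alpha}$. The level following such a segment is an
$\alpha$-level.

Part \ref{item:club}: For $\gamma\in(\kappa,\alpha)$, the ordinal $h^{N,p}(\gamma)$
has cardinality $\kappa$ in $W_\alpha$. So it is less than $\alpha$, and
\ref{rem:level} applies.

Part \ref{item:down}: The assertion that \ref{fact:cond} holds at every
uncountable cardinal is a sentence of the premouse language, so it is true in
$W_\alpha$. From the point of view of $W_\alpha$, $N$ is a $\kappa^+$-level. Also
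$W_\alpha|\beta=W|\beta$, by coherence. We apply \ref{fact:cond} in $W_\alpha$.

If $\beta$ is passive, we get $N_\beta\pins W_\alpha$. Since
$(\kappa^+)^{N_\beta}=\beta<\alpha=(\kappa^+)^{W_\alpha}$, the height of $N_\beta$
is less than $\alpha$. Therefore $N_\beta\pins W_\alpha|\alpha=W||\alpha$, and so
$N_\beta\pins W=W_\beta$.

If $\beta$ is active, we get $N_\beta\pins\Ult(W|\beta,E_\beta)$. Since $N_\beta$
projects to $\beta$, its height is less than the successor of $\beta$ in that
ultrapower. So $N_\beta\pins W_\beta$ by \ref{rem:active}\ref{item:agree}.

The other requirements on a $\beta$-level were noted in \ref{rem:level}.
\end{proof}

\section{Nonreflecting sets}\label{sec:nonref}

\begin{dfn}\label{dfn:subcompact}
Let $\nu$ be an infinite cardinal. An \emph{instance at $\nu$} is a pair
$(A,\varphi)$, where $A\sub\her_{\nu^+}$ and $\varphi$ is a first order sentence in
the language of set theory with two additional unary predicates. The instance
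\emph{holds} iff
\[ (\her_{\nu^+},\in,A,B)\sats\varphi\quad\text{for all }B\sub\her_{\nu^+}. \]
A \emph{reflection} of $(A,\varphi)$ is a triple $(\mu,\bar{A},\pi)$ such that
$\mu<\nu$ is a cardinal, $(\bar{A},\varphi)$ is an instance at $\mu$ which holds,
and
\[ \pi:(\her_{\mu^+},\in,\bar{A})\to(\her_{\nu^+},\in,A) \]
is elementary, with $\crit(\pi)=\mu$ and $\pi(\mu)=\nu$. A \emph{counterexample at
$\nu$} is an instance at $\nu$ which holds but has no reflection. We say $\nu$ is
\emph{$\Pi^1_1$-subcompact} iff there is no counterexample at $\nu$.
\end{dfn}

In a mouse we wellorder the instances at $\nu$ lexicographically, comparing first
coordinates by the canonical wellorder and then sentences by G\"odel number.

\begin{tm}\label{thm:main}
Let $W$ be a mouse, and work in $W$. Let $\kappa$ be an uncountable cardinal which
is not $\Pi^1_1$-subcompact. Then every stationary subset of $\kappa^+$ has a
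nonreflecting stationary subset.
\end{tm}

For the rest of the section, let $(A,\varphi)$ be the least counterexample at
$\kappa$, and let $S\sub\kappa^+$ be stationary.

\begin{dfn}\label{dfn:refuter}
For $\alpha\in\Lambda$ let $A_\alpha=A\cap J_\alpha$. An \emph{$\alpha$-refuter} is a
set $B\sub J_\alpha$ such that $(J_\alpha,\in,A_\alpha,B)\sats\neg\varphi$.
\end{dfn}

We first find the witnesses in the ultrapowers. The difficulty is that
$A_\alpha$ need not lie in the range of $i_\alpha$. We show that it would, if
$W_\alpha$ contained no $\alpha$-refuter.

\begin{lem}\label{lem:witness}
There is a club $C\sub\Lambda$ such that for every active $\alpha\in C$, the model
$W_\alpha$ contains $A_\alpha$, $S\cap\alpha$ and an $\alpha$-refuter.
\end{lem}

\begin{proof}\setcounter{clm}{0}
Define a function $w$ on the instances $(A',\varphi')$ at $\kappa$ which precede
$(A,\varphi)$. If $(A',\varphi')$ holds, then it has a reflection, and we let
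$w(A',\varphi')$ be one. Otherwise let $w(A',\varphi')$ be some $B'$ such that
$(\her_{\kappa^+},\in,A',B')\sats\neg\varphi'$. As $A\in J_{\kappa^{++}}$, the
domain of $w$ has size at most $\kappa^+$. So $p=(A,S,w)$ belongs to some
$\kappa^+$-level $N$. Let $C=D(N,p)$.

Fix an active $\alpha\in C$, and write $U=W_\alpha$ and $\sigma=\sigma_\alpha$. By
\ref{lem:hull}, $N_\alpha\pins U$. Hence $A_\alpha=\sigma^{-1}(A)$ and
$S\cap\alpha=\sigma^{-1}(S)$ are in $U$. By \ref{rem:active}\ref{item:succ},
$(A_\alpha,\varphi)$ is an instance at $\kappa$ in the sense of $U$. By
(\ref{eqn:elem}),
\begin{equation}\label{eqn:A}
(J_\alpha,\in,A_\alpha)\elem(\her_{\kappa^+},\in,A).
\end{equation}

\begin{clm}\label{clm:norefl}
In $U$, the instance $(A_\alpha,\varphi)$ has no reflection.
\end{clm}

\begin{proof}
Suppose $(\mu',\bar{A},\pi)$ is one. This triple is in $W$, since $U\sub W$. By
\ref{rem:active}\ref{item:below}, $(\bar{A},\varphi)$ is an instance at $\mu'$
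which holds in $W$. By (\ref{eqn:A}), $\pi$ is elementary as a map into
$(\her_{\kappa^+},\in,A)$. So $(A,\varphi)$ has a reflection in $W$, which is false.
\end{proof}

\begin{clm}\label{clm:least}
In $U$, no instance at $\kappa$ preceding $(A_\alpha,\varphi)$ is a counterexample.
\end{clm}

\begin{proof}
Let $(X,\varphi')$ be such an instance. Because $A_\alpha\in N_\alpha\pins U$ and
$X\leq_U A_\alpha$, we have $X\in N_\alpha$. Let $A'=\sigma(X)$. Then
$(A',\varphi')$ precedes $(A,\varphi)$ in $W$. So $y=w(A',\varphi')$ is defined, and
$y\in\rg(\sigma)$.

Suppose $(A',\varphi')$ does not hold in $W$. By (\ref{eqn:elem}),
\[ (J_\alpha,\in,X,\sigma^{-1}(y))\sats\neg\varphi'. \]
As $\sigma^{-1}(y)\in U$, the instance $(X,\varphi')$ does not hold in $U$.

Suppose instead that $(A',\varphi')$ holds in $W$, so that $y=(\mu',\bar{A},\pi)$ is
a reflection of it. Since $\her_{(\mu')^+}$ has size at most $\kappa$, we have
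\[ y\in\her_{\kappa^+}\cap\rg(\sigma)=J_\alpha. \]
Thus $y\in U$ and $\rg(\pi)\sub J_\alpha$. By (\ref{eqn:elem}),
$(J_\alpha,\in,X)\elem(\her_{\kappa^+},\in,A')$, so $\pi$ is elementary as a map
into $(J_\alpha,\in,X)$. By \ref{rem:active}\ref{item:below}, $y$ is therefore a
reflection of $(X,\varphi')$ in $U$.
\end{proof}

Now assume that $U$ contains no $\alpha$-refuter. Then $(A_\alpha,\varphi)$ holds in
$U$. By the two claims, it is the least counterexample at $\kappa$ in $U$. Let
$\mu=\crit(E_\alpha)$. Since $i_\alpha$ is elementary and $i_\alpha(\mu)=\kappa$,
there is a least counterexample at $\mu$ in $W$. It has the form
$(\bar{A},\varphi)$, where $i_\alpha(\bar{A})=A_\alpha$. In particular
$(\bar{A},\varphi)$ holds, and
\[ i_\alpha\rest\her_{\mu^+}:(\her_{\mu^+},\in,\bar{A})\to(J_\alpha,\in,A_\alpha) \]
is elementary. By (\ref{eqn:A}), $(\mu,\bar{A},i_\alpha\rest\her_{\mu^+})$ is a
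reflection of $(A,\varphi)$ in $W$. This is a contradiction.
\end{proof}

\begin{lem}\label{lem:active}
There is a stationary $T\sub S\cap\Lambda$ which reflects at no active ordinal.
\end{lem}

\begin{proof}\setcounter{clm}{0}
Let $C$ be given by \ref{lem:witness}. Let $T$ be the set of all $\alpha\in S\cap C$
with the following property:
\begin{quote}
every $\alpha$-level which contains an $\alpha$-refuter also contains a club in
$\alpha$ which is disjoint from $S$.
\end{quote}

\begin{clm}
$T$ is stationary.
\end{clm}

\begin{proof}
Let $C'\sub C$ be club in $\kappa^+$. Let $p=(A,S,C')$ and let $N$ be a
$\kappa^+$-level containing $p$. By \ref{lem:hull}, $D(N,p)$ is club in $\kappa^+$.
Let
\[ \alpha=\min(S\cap D(N,p)), \]
let $\sigma=\sigma_\alpha$, and let $\bar{p}=\sigma^{-1}(p)$. By (\ref{eqn:elem}),
$C'\cap\alpha$ is unbounded in $\alpha$, so $\alpha\in C'$. We show that
$\alpha\in T$.

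First, $\J(N_\alpha)$ contains no $\alpha$-refuter. For let $B\sub J_\alpha$ belong to
$\J(N_\alpha)$. Then $B$ is defined over $N_\alpha$ by some formula from some
parameter $x$. Let $B^*\sub\her_{\kappa^+}$ be defined over $N$ by the same formula
from $\sigma(x)$. Since $(A,\varphi)$ holds,
$(\her_{\kappa^+},\in,A,B^*)\sats\varphi$. This is a first order statement over $N$
about $\her_{\kappa^+}$, $A$ and $\sigma(x)$. Therefore
$(J_\alpha,\in,A_\alpha,B)\sats\varphi$.

Now let $P$ be any $\alpha$-level containing an $\alpha$-refuter. By
\ref{lem:hull}\ref{item:down}, both $N_\alpha$ and $P$ are segments of $W_\alpha$.
By the previous paragraph, $\J(N_\alpha)\pins P$. Hence $P$ contains every subset
of $\J(N_\alpha)$ which is definable over $\J(N_\alpha)$. In particular it contains
the set
\[ Z=D(N_\alpha,\bar{p}). \]
By the elementarity of $\sigma$ we have $Z=D(N,p)\cap\alpha$. So $Z$ is closed in
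$\alpha$, and $Z\cap S=\emptyset$ by the minimality of $\alpha$.

It remains to see that $Z$ is unbounded in $\alpha$. Let $\gamma\in(\kappa,\alpha)$
and $\beta=h^{N_\alpha,\bar{p}}(\gamma)$. Evaluation of Skolem terms gives a
surjection from $\om\times\gamma^{<\om}$ onto $\beta$. This map is definable over
$\J(N_\alpha)$, and so belongs to $P$. Since $\alpha=(\kappa^+)^P$, it follows that
$\beta<\alpha$. Then $\gamma\leq\beta\in Z$, by \ref{rem:level}.
\end{proof}

\begin{clm}
$T$ does not reflect at any active $\alpha$.
\end{clm}

\begin{proof}
Suppose that $\alpha$ is active and $T\cap\alpha$ is stationary in $\alpha$. Then
$\alpha$ is a limit point of $C$, so $\alpha\in C$. By \ref{lem:witness} there is an
$\alpha$-refuter $B$ such that
\[ q=(A_\alpha,S\cap\alpha,B)\in W_\alpha. \]
By \ref{lem:hull}, there is an $\alpha$-level $N$ containing $q$, and $D(N,q)$ is
club in $\alpha$. Choose $\beta\in T\cap D(N,q)$.

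By \ref{lem:hull}\ref{item:down}, $N_\beta$ is a $\beta$-level. We have
\[ \sigma_\beta^{-1}(q)=(A_\beta,S\cap\beta,B\cap J_\beta), \]
and $B\cap J_\beta$ is a $\beta$-refuter, by (\ref{eqn:elem}). Since $\beta\in T$,
some $c\in N_\beta$ is club in $\beta$ and disjoint from $S\cap\beta$. Then
$\sigma_\beta(c)$ is club in $\alpha$ and disjoint from $S\cap\alpha$. As $T\sub S$,
this contradicts the stationarity of $T\cap\alpha$.
\end{proof}

The two claims give the lemma.
\end{proof}

For passive ordinals we use the square construction of Schimmerling and Zeman.
It is carried out on the passive ordinals, whether or not $\kappa$ is subcompact.
(When $\kappa$ is not subcompact these contain a club, and $\Box_\kappa$ follows.)

\begin{fact}[Schimmerling, Zeman \cite{sz1,sz2}]\label{fact:square}
There are a club $\Lambda_0\sub\Lambda$ and sets $c_\alpha$, for passive
$\alpha\in\Lambda_0$, such that:
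\begin{enumerate}[label=\textup{(}\roman*\textup{)}]
\item $c_\alpha$ is a closed subset of $\alpha$, and $\ot(c_\alpha)\leq\kappa$;
\item if $\alpha$ is a limit point of $\Lambda_0$ of uncountable cofinality, then
$c_\alpha$ is unbounded in $\alpha$;
\item if $\beta<\alpha$ is a limit point of $c_\alpha$, then $\beta$ is a passive
element of $\Lambda_0$ and $c_\beta=c_\alpha\cap\beta$.
\end{enumerate}
\end{fact}

\begin{proof}[Proof of \ref{thm:main}]
Let $T\sub S$ be given by \ref{lem:active}. Divide $T\cap\Lambda_0$ into the set of
its active elements and the sets
\[ T_\xi=\{\beta\in T\cap\Lambda_0\mid\beta\text{ is passive and }
\ot(c_\beta)=\xi\},\qquad\xi\leq\kappa. \]
There are at most $\kappa$ pieces, so one of them, say $T'$, is stationary.

Suppose $T'$ reflects at $\alpha$. Then $\alpha$ is a limit point of $\Lambda_0$ of
uncountable cofinality, and it is passive by the choice of $T$. So the limit
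points of $c_\alpha$ below $\alpha$ form a club in $\alpha$. They are all passive, and
the map $\beta\mapsto\ot(c_\beta)=\ot(c_\alpha\cap\beta)$ is injective on them.
Hence at most one of them is in $T'$, a contradiction.
\end{proof}

\section{Compactness at successor cardinals}\label{sec:compact}

We now collect the consequences of \ref{thm:main}. An abelian group is
\emph{almost free} iff each of its subgroups of smaller cardinality is free. By
Eklof \cite{eklof}, if $\lambda$ is regular and uncountable, and
$\lambda\cap\cof(\om)$ has a nonreflecting stationary subset, then there is an
almost free, non-free abelian group of size $\lambda$.

In the next theorem, the implications from \ref{item:sc} are familiar $\ZFC$
arguments, which we include for completeness.

\begin{tm}\label{thm:equiv}
In a mouse, the following are equivalent for uncountable cardinals $\kappa$.
\begin{enumerate}[label=\textup{(}\alph*\textup{)}]
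\item\label{item:sc} $\kappa$ is $\Pi^1_1$-subcompact.
\item\label{item:sim} Any family of fewer than $\kappa$ stationary subsets of
$\kappa^+\cap\cof({<\kappa})$ has a common reflection point of cofinality
$<\kappa$.
\item\label{item:om} Every stationary subset of $\kappa^+\cap\cof(\om)$ reflects.
\item\label{item:some} There is a stationary $S\sub\kappa^+$ all of whose stationary
subsets reflect.
\item\label{item:groups} Every almost free abelian group of size $\kappa^+$ is free.
\end{enumerate}
\end{tm}

\begin{proof}
The implications \ref{item:sim}$\Rightarrow$\ref{item:om}$\Rightarrow$\ref{item:some}
are immediate. Theorem \ref{thm:main} gives
\ref{item:some}$\Rightarrow$\ref{item:sc}, and Eklof's theorem gives
\ref{item:groups}$\Rightarrow$\ref{item:om}.

Assume \ref{item:sc}. If $(\mu,\bar{A},\pi)$ is a reflection of an instance at
$\kappa$, then $\rg(\pi)\cap\kappa=\mu$. Being the critical point of $\pi$, the
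cardinal $\mu$ is a regular limit cardinal, and hence so is $\kappa$. In particular
$\mu^+<\kappa$.

For \ref{item:sim}, let $0<\theta<\kappa$, and for $k<\theta$ let
$S_k\sub\kappa^+\cap\cof({<\kappa})$ be stationary. Shrinking these sets, we may
assume that $S_k\sub\cof(\nu_k)$ for some regular $\nu_k<\kappa$. Fix $\nu<\kappa$
above $\theta$ and all $\nu_k$, and let
\[ A=\{(k,\xi)\mid k<\theta\text{ and }\xi\in S_k\}\cup\{\nu\}. \]
Let $\varphi$ say that if $B$ is club in the ordinals, then $B$ meets each nonempty
section $\{\xi\mid(k,\xi)\in A\}$. This instance holds, so it has a reflection
$(\mu,\bar{A},\pi)$. Since $\nu$ is the only ordinal in $A$, we have
$\nu\in\rg(\pi)$, and so $\nu<\mu$. For $k<\theta$, the set
$\bar{S}_k=\{\xi\mid(k,\xi)\in\bar{A}\}$ is then a stationary subset of
$\mu^+\cap\cof(\nu_k)$, and $\pi[\bar{S}_k]\sub S_k$.

Let $\alpha=\sup\pi[\mu^+]$, an ordinal of cofinality $\mu^+<\kappa$. Let $c$ be club
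in $\alpha$, and let $k<\theta$. There are club many $\xi<\mu^+$ such that
$\sup\pi[\xi]$ is a limit point of $c$. Choose one in $\bar{S}_k$. As $\xi$ has
cofinality $\nu_k<\crit(\pi)$, we have $\pi(\xi)=\sup\pi[\xi]\in c\cap S_k$. So
every $S_k$ reflects at $\alpha$.

For \ref{item:groups}, let $G$ be a non-free abelian group with universe
$\kappa^+$. Let $A$ be the graph of its addition, and let $\varphi$ say that $B$ is
not a basis. This instance holds. If $(\mu,\bar{A},\pi)$ is a reflection of it, then
$\bar{A}$ is the addition of a non-free abelian group on $\mu^+$, and $\pi$ embeds
that group into $G$. So $G$ is not almost free.
\end{proof}

\begin{rem}
By \cite{kz}, condition \ref{item:sim} is equivalent in mice to the failure of
$\Box(\kappa^+)$. So in a mouse, $\Box(\kappa^+)$ implies that every stationary
subset of $\kappa^+$ has a nonreflecting stationary subset.

For regular $\kappa$, no subset of $\kappa^+\cap\cof(\kappa)$ reflects. Thus the
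theorem decides the matter for each individual stationary $S\sub\kappa^+$. All
stationary subsets of $S$ reflect iff $\kappa$ is $\Pi^1_1$-subcompact and
$S\cap\cof(\kappa)$ is nonstationary.
\end{rem}

Together with the known results on limit cardinals, this gives a description
covering all cardinals.

\begin{cor}\label{cor:all}
In a mouse, let $\lambda$ be an uncountable cardinal.
\begin{enumerate}[label=\textup{(}\roman*\textup{)}]
\item\label{item:allrefl} Suppose $\lambda$ is regular. Then every stationary subset
of $\lambda\cap\cof(\om)$ reflects iff $\lambda$ is weakly compact or is the
successor of a $\Pi^1_1$-subcompact cardinal.
\item\label{item:allgroups} Every almost free abelian group of size $\lambda$ is free
iff $\lambda$ is singular, weakly compact, or the successor of a
$\Pi^1_1$-subcompact cardinal.
\end{enumerate}
\end{cor}

\begin{proof}
Part \ref{item:allrefl}: If $\lambda=\om_1$ then both sides are false. For other
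successor cardinals use \ref{thm:equiv}. A weakly compact cardinal reflects every
stationary set. If $\lambda$ is inaccessible but not weakly compact, then
$\lambda\cap\cof(\om)$ has a nonreflecting stationary subset, by \cite{zglobal}.

Part \ref{item:allgroups}: Almost free groups of singular size are free by Shelah
\cite{shelah}, and those of weakly compact size are free by
$\Pi^1_1$-indescribability. The remaining cases follow from \ref{thm:equiv}, part
\ref{item:allrefl} and Eklof's theorem.
\end{proof}

Finally, a nonreflecting set stays nonreflecting in outer models. So
\ref{thm:main} shows which large cardinal is needed to force reflection over a
mouse without destroying stationary sets.

\begin{cor}\label{cor:forcing}
Let $W$ be a mouse, $\kappa$ an uncountable cardinal of $W$, and
$\lambda=(\kappa^+)^W$.
\begin{enumerate}[label=\textup{(}\roman*\tu{)}]
\item\label{item:necessary} Let $W[G]$ be a generic extension in which $\lambda$ is
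regular and the stationary subsets of $(\lambda\cap\cof(\om))^W$ from $W$ remain
stationary. If every stationary subset of $\lambda\cap\cof(\om)$ reflects in $W[G]$,
then $\kappa$ is $\Pi^1_1$-subcompact in $W$.
\item\label{item:levy} Suppose $\kappa$ is inaccessible in $W$, and let $G$ be generic
over $W$ for $\Coll(\om_1,{<\kappa})$. Then every stationary subset of
$\om_3\cap\cof(\om)$ reflects in $W[G]$ iff $\kappa$ is $\Pi^1_1$-subcompact in $W$.
\end{enumerate}
\end{cor}

\begin{proof}
Part \ref{item:necessary}: Otherwise, by \ref{thm:main}, $W$ has a nonreflecting
stationary $T\sub\lambda\cap\cof(\om)$, and $T$ is still stationary in $W[G]$. If
$\alpha<\lambda$ has uncountable cofinality in $W[G]$, then it does in $W$. So $W$
contains a club in $\alpha$ disjoint from $T$. Thus $T$ is nonreflecting in $W[G]$.

Part \ref{item:levy}: The forcing has size $\kappa$, so it preserves the stationary
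subsets of $\lambda=\om_3^{W[G]}$. One direction therefore follows from part
\ref{item:necessary}. Conversely, suppose $\kappa$ is $\Pi^1_1$-subcompact in $W$.
Let $S\sub\lambda\cap\cof(\om)$ be stationary in $W[G]$. It is a union of $\kappa$
sets from $W$, so it has a stationary subset $S'\in W$. The forcing is countably
closed, so the elements of $S'$ have cofinality $\om$ in $W$. By \ref{thm:equiv},
$S'$ reflects in $W$ at some $\alpha$. Countably closed forcing keeps the cofinality
of $\alpha$ uncountable and preserves the stationary subsets of
$\alpha\cap\cof(\om)$. So $S$ reflects at $\alpha$ in $W[G]$.
\end{proof}

\begin{rem}
Zeman \cite{zupper} forced the reflection of all stationary subsets of
$\om_3\cap\cof(\om)$ from a subcompact cardinal, by following the L\'evy collapse
with an iteration which shoots clubs. Corollary \ref{cor:forcing} shows that over a
mouse, this second step cannot be omitted unless the cardinal is
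$\Pi^1_1$-subcompact. There is the same contrast at $\om_2$ over $L$, between
Jensen's theorem and the forcing of Harrington and Shelah \cite{hs} from a Mahlo
cardinal.
\end{rem}

\end{document}
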